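\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DD}{\mathbf D}
\newcommand{\GG}{\mathscr G_m}
\newcommand{\Vbar}{\overline V_{k,a}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Reductions of crystalline representations of small slope]
{On the reductions of two-dimensional crystalline representations
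of small non-integer slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arsovski proved that two-dimensional crystalline representations of even
weight and non-integer slope less than $\frac{p-1}{2}$ have irreducible
reduction, as predicted by Breuil, Buzzard, and Emerton. We give a short proof
which does not use the local Langlands correspondence. Two Pad\'e approximants
to $(1-z)^{1-k}$ make the Frobenius of the Wach module almost antidiagonal, and
irreducibility is read off from its matrix.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
Fix an odd prime $p$, and let $v$ be the valuation on $\overline\QQ_p$ with
$v(p)=1$. For an integer $k\geq2$ and an element $a\in\overline\ZZ_p$ with
$v(a)>0$, let $D_{k,a}$ be the two-dimensional filtered $\varphi$-module on
which $\varphi$ has characteristic polynomial $X^2-aX+p^{k-1}$, whose
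filtration jumps at $0$ and $k-1$, and in which the line $\Fil^{k-1}$ is not
$\varphi$-stable. Let $V_{k,a}$ be the crystalline representation of
$\Gal(\overline\QQ_p/\QQ_p)$ with $D_{\mathrm{cris}}(V_{k,a}^*)=D_{k,a}$, and
let $\Vbar$ be its semi-simplified reduction over $\overline\FF_p$. The number
$v(a)$ is called the slope. Breuil, Buzzard, and Emerton made the following
prediction (see \cite[conjecture~4.1.1]{BG16}).

\begin{conjecture}\label{conj}
The reduction $\Vbar$ is irreducible whenever $k\in2\ZZ$ and $v(a)\notin\ZZ$.
\end{conjecture}

The purpose of this article is to give a simple proof of the following theorem
of Arsovski \cite{Ars3}.

\begin{theorem}\label{main}
If $k$ is even and $v(a)\in(0,\frac{p-1}{2})\setminus\ZZ$, then $\Vbar$ is
irreducible.
\end{theorem}

The original proof takes up the two articles \cite{Ars1,Ars3}. Like the earlier
work of Breuil, Buzzard--Gee, and Bhattacharya--Ghate \cite{Bre03,BG09,BG15},
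it passes through the $p$-adic and mod~$p$ local Langlands correspondences and
eliminates Jordan--H\"older factors by computing with a Hecke operator.
Bhattacharya, Ghate, and Vangala \cite{BGV26} have recently taken that method
to slopes less than $p-2$, leaving out certain congruence classes of weights.
Liu, Truong, Xiao, and Zhao \cite{LTXZ} treat all slopes when $p\geq11$ and the
reduction is very generic, as a consequence of their work on the ghost
conjecture. Neither of these two results contains theorem~\ref{main}.

\subsection{Method}
We use none of the results just mentioned. Our inputs are the basic properties
of Wach modules \cite{Ber04} and the classical case $k\leq p$. In a suitable
coordinate $z$, the Hodge filtration says that the sum of two Frobenius
eigenvectors is divisible by $(1-z)^{k-1}$. Pad\'e approximants to
$(1-z)^{1-k}$ therefore give explicit sections of the Wach module over a disc.
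On two of these sections Frobenius acts by an antidiagonal matrix of monomials,
up to a small error. Bounding the error requires only the valuations of
individual binomial coefficients, and no binomial sums. The estimates are
strict because $v(a)\notin\ZZ$, and the antidiagonal matrix stabilizes no line
because $k$ is even.

The works closest in method are those of Berger--Li--Zhu \cite{BLZ04} and
Bergdall--Levin \cite{BL22}, which treat large slopes with Wach modules and
Kisin modules respectively. From \cite{BL22} we take the idea of writing down a
Frobenius matrix on a small disc, in the spirit of \cite{Kis06}, and then
making it integral by successive approximation. Our version of that
approximation is modelled on arguments of Kedlaya and Kedlaya--Liu
\cite{Ked05,KL10}. The Pad\'e approximants to a binomial are classical. Our
choice of their degrees was guided by the ghost series of Bergdall and Pollack
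\cite{BP19}, which plays no role in the proof.

\section{Computing \texorpdfstring{$\Vbar$}{V} by computing a Frobenius matrix}
\label{secred}

If $k\leq p$ then $\Vbar\cong\ind(\omega_2^{k-1})$, which is irreducible. This
is Fontaine--Laffaille theory; see also \cite{Edi92,BLZ04}. So from now on we
assume the hypotheses of theorem~\ref{main} and that $k\geq p+1$. We write
\[
\kappa=k-1,\qquad h=v(a)=H+\theta,\qquad
H\in\{0,\ldots,\tfrac{p-3}{2}\},\qquad 0<\theta<1.
\]
As $2h<\kappa$, the eigenvalues of $\varphi$ on $D_{k,a}$ are $\alpha$ and
$\alpha'=p^\kappa/\alpha\neq\alpha$, with $v(\alpha)=h$. We take coefficients
in a finite extension $K$ of $\QQ_p$ containing $\alpha$, with ring of integers
$\OO$, maximal ideal $\mm$, and residue field $\FF$ so large that the
constituents of $\Vbar$ are defined over it.

\subsection{Wach modules}
Let $\Gamma=\Gal(\QQ_p(\mu_{p^\infty})/\QQ_p)$, with cyclotomic character
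$\varepsilon$. Let $\varphi$ and $g\in\Gamma$ act on power series in $\pi$ by
$\varphi(\pi)=(1+\pi)^p-1$ and $g(\pi)=(1+\pi)^{\varepsilon(g)}-1$. Put
$q=\varphi(\pi)/\pi$, and let $\mathscr R^+\subset K[[\pi]]$ be the ring of
series converging on the open unit disc. A Galois stable lattice
$\Lambda\subset V_{k,a}^*$ has a Wach module $\mathscr N$. This is a free
$\OO[[\pi]]$-module of rank two with commuting semilinear actions of $\varphi$
and $\Gamma$, and it has the following properties (see \cite[\S\S II.1, II.2,
and theorem~III.4.4]{Ber04}, and \cite{BLZ04} for coefficients).
\begin{itemize}
\item The group $\Gamma$ acts trivially on $\mathscr N/\pi\mathscr N$, and
$(\mathscr N/\mm\mathscr N)[1/\pi]$ is the $(\varphi,\Gamma)$-module of
$\Lambda/\mm\Lambda$.
\item If $\mathscr M=\mathscr R^+\otimes\mathscr N$, then
$D_{k,a}=\mathscr M^\Gamma$ as $\varphi$-modules. The map
$D_{k,a}\to\mathscr M/\pi\mathscr M$ is bijective, and it takes $\Fil^i$ onto
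the image of $\{x\in\mathscr N[1/p]\mid\varphi(x)\in q^i\mathscr N[1/p]\}$.
\end{itemize}

By Lubin--Tate theory there is a coordinate $Z\in\pi+\pi^2\ZZ_p[[\pi]]$ with
$\varphi(Z)=Z^p+pZ$ on which the torsion subgroup $\Delta\subset\Gamma$ acts by
$g(Z)=\varepsilon(g)Z$. Put $u=Z^{p-1}$ and $z=-u/p$. The $\Delta$-invariant
series are the series in $u$, the element $q$ is a unit times $u+p=p(1-z)$, and
\[
\varphi(u)=u(u+p)^{p-1},\qquad \varphi(z)=p^{p-1}z(1-z)^{p-1}.
\]
Averaging a basis of $\mathscr N$ over $\Delta$ gives a $\Delta$-invariant
basis. We fix such a basis, and let $A\in M_2(\OO[[u]])$ be the matrix of
$\varphi$ in it.

\begin{lemma}\label{eigen}
There are non-zero column vectors $e_1,e_2$ of power series in $u$, converging
on the open unit disc, such that $A\varphi(e_1)=\alpha e_1$,
$A\varphi(e_2)=\alpha'e_2$, and $(1-z)^\kappa$ divides $e_1+e_2$.
\end{lemma}

\begin{proof}
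The submodule
$\mathscr M'=\{x\in\mathscr M\mid\varphi(x)\in q^\kappa\mathscr M\}$ is
$\Gamma$-stable and contains $\pi^\kappa\mathscr M$. A generator $x$ of
$\Fil^\kappa D_{k,a}$ gives a $\Gamma$-invariant element of
$(\mathscr M'+\pi\mathscr M)/\mathscr M'$. This space is a quotient of
$\pi\mathscr M/\pi^\kappa\mathscr M$, whose constituents are the non-trivial
characters $\varepsilon^i$ with $0<i<\kappa$. Hence $x\in\mathscr M'$. Since
$\varphi(x)$ is not an eigenvector, both of its eigencomponents are non-zero.
We take $e_1,e_2$ to be their coordinate vectors.
\end{proof}

\subsection{Almost antidiagonal matrices}
Let $\DD$ be the disc $v(u)\geq\frac12$ and let $\DD'$ be the disc
$v(u)\geq\frac p2$, so that $\varphi$ maps $\DD$ into $\DD'$. The analytic
functions on the circle $v(u)=\frac12$ form the ring $\mathscr B$ of series
$\sum_{i\in\ZZ}c_iu^i$ over $K$ with $2v(c_i)+i\to\infty$ as $|i|\to\infty$. It
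is complete for the valuation $w(\sum c_iu^i)=\min_i(2v(c_i)+i)$, and
\[
w(z)=-1,\qquad w(\varphi(u))=p,\qquad w(\varphi(z))=p-2.
\]
Note that $|z|>1$ on the circle and $|z|<1$ on $\DD'$. So an element of
$K[z,(1-z)^{-1}]$ is given in $\mathscr B$ by its expansion at $z=\infty$, and
on $\DD'$ by its expansion at $z=0$.

For $X\in M_2(\mathscr B)$ we put
\[
w(X)=\min\{w(X_{11}),\ w(X_{22}),\ w(X_{21})+\theta,\ w(X_{12})-\theta\},
\]
so that $w(XX')\geq w(X)+w(X')$. Given an odd $m\in\{1,\ldots,p\}$, let
\[
\eta=\theta\ \text{ if }m=1,\qquad \eta=1-\theta\ \text{ if }m=p,\qquad
\eta=0\ \text{ otherwise.}
\]
Call a matrix \emph{small} if it is the sum of a matrix with $w>\eta$ and a
matrix with $w>0$ all of whose coefficients (as a series in $u$) lie in $\mm$.
In particular every matrix with $w\geq1$ is small. Sums and products of small
matrices are small. By the geometric series,
$\GG=\{1+X\mid X\text{ is small}\}$ is therefore a group.

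We will deduce theorem~\ref{main} from the following statement.

\begin{theorem}\label{frob}
There are integers $n$ and $m$ with $m$ odd and $1\leq m\leq p$, a matrix
$Q\in\GG$, and a non-zero $2\times2$ matrix $W$ of functions holomorphic on
$\DD$, such that for some choice of signs
\begin{equation}\label{eqW}
A\varphi(W)=WQP\quad\text{in }M_2(\mathscr B),\qquad\text{where }
P=\mat{0}{\pm u^n}{\pm u^{n-m}}{0}.
\end{equation}
\end{theorem}

For such a $P$, and for $X$ holomorphic on $\DD'$, we write
\begin{equation}\label{eqPhi}
\Phi(X)=P\varphi(X)P^{-1}
=\mat{\varphi(X_{22})}{\pm u^m\varphi(X_{21})}
{\pm u^{-m}\varphi(X_{12})}{\varphi(X_{11})}.
\end{equation}

\begin{proof}[Proof that theorem~\ref{frob} implies theorem~\ref{main}]
\emph{Step 1: we may assume that the coefficients of $Q-1$ lie in $\mm$.}
Let $E_{11},\ldots,E_{22}$ be the matrix units. On the monomials $u^iE_{11}$
and $u^iE_{22}$ with $i\geq0$, the map $\Phi$ increases $w$ by $(p-1)i$. On
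$u^iE_{21}$ the increase is $(p-1)i+m-2\theta$, and on $u^iE_{12}$ it is
$(p-1)i-m+2\theta$. A monomial with $w>0$ has $i\geq0$, and its increase is at
least $1$, except for $E_{21}$ when $m=1$ and $uE_{12}$ when $m=p$. These two
exceptions have $w=\eta$.

Let $\delta=\min\{1,w(Q-1)\}>0$. Write $Q=1+X_0+X$, where $X_0$ consists of the
terms of $Q-1$ with coefficient in $\mm$. As $Q-1$ is small, $w(X)>\eta$. The
non-zero coefficients of $X$ have $v\leq0$, so each monomial occurring in $X$
has $w>\eta$. Hence $X$ is holomorphic on $\DD$ and $w(\Phi(X))\geq w(X)+1$.
Equation~\eqref{eqW} remains true for $W'=W(1+X)$ and
\[
Q'=(1+X)^{-1}Q\,(1+\Phi(X))=\big(1+(1+X)^{-1}X_0\big)(1+\Phi(X)),
\]
and $w(Q'-1-X_0)\geq w(X)+\delta$. Thus $Q'\in\GG$ and $w(Q'-1)\geq\delta$, and
passing from $Q$ to $Q'$ increases $w(X)$ by at least $\delta$. We repeat this
with the same $\delta$. The product of the matrices $1+X$ converges on $\DD$ to
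an invertible matrix, and in the limit we get a pair $(W,Q)$ as required.

\emph{Step 2: the coefficients of $W$ are bounded.}
For $0<\rho\leq1$ put $w_\rho(\sum c_iu^i)=\inf_i(2v(c_i)+i\rho)$, and for a
matrix take the minimum over its entries. By step~1 the matrix $J=(QP)^{-1}$
has coefficients in $\OO$, so $w_\rho(J)\geq\rho\,w_1(J)$. Moreover
$w_\rho(A)\geq0$ and $w_\rho(\varphi(u))=p\rho$. So $W=A\varphi(W)J$ gives
\[
w_\rho(W)\geq w_{p\rho}(W)+\rho\,w_1(J)\qquad
\text{for }\rho=p^{-1},p^{-2},\ldots.
\]
As $\sum_i p^{-i}$ converges, $w_\rho(W)$ is bounded below along this sequence,
and the claim follows by letting $\rho\to0$.

\emph{Step 3: reduction.}
Scale $W$ so that it lies in $M_2(\OO[[u]])$ and is non-zero modulo $\mm$. Then
\eqref{eqW} reduces to
$\overline A\varphi(\overline W)=\overline W\,\overline P$ over $\FF((u))$,
where $\varphi(u)=u^p$. The operator $\overline P\varphi$ stabilizes no line in
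$\FF((u))^2$. Indeed, it swaps the two axes, and a stable line through $(y,1)$
with $y\neq0$ would give $y\varphi(y)=\pm u^m$, whereas the order of
$y\varphi(y)$ is a multiple of the even number $p+1$. The kernel of
$\overline W$ is stable under $\overline P\varphi$, so $\overline W$ is
invertible. Hence $\overline A\varphi$ stabilizes no line either.

If $\Vbar$ were reducible, then $(\mathscr N/\mm\mathscr N)[1/\pi]$ would
contain a line stable under $\varphi$ and $\Gamma$. Being $\Delta$-stable, this
line would be defined over $\FF((Z))^\Delta=\FF((u))$, a contradiction.
\end{proof}

\section{Combinatorics}\label{seccomb}

In this section we choose the degrees of the approximants and bound some
binomial coefficients. We write $(x)_i=x(x-1)\cdots(x-i+1)$ and
$\binom xi=(x)_i/i!$ for all $x\in\ZZ$, and we put $v(0)=\infty$. A condition
in square brackets stands for $1$ if it holds and for $0$ otherwise. If $j<p$,
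then $v\binom xj$ is the valuation of the only multiple of $p$ among
$x,\ldots,x-j+1$, or zero if there is none. Write
\[
k-2=s+\beta(p-1),\qquad s\in\{0,2,\ldots,p-3\},\qquad\beta\geq1.
\]
We define two integers $l$ and $j$ as follows.
\begin{itemize}
\item If $h<\frac s2+v\binom{\beta-1}{s/2}$, let $l=\beta$ and let $j$ be the
largest element of $\{0,\ldots,\frac s2\}$ with $j+v\binom lj<h$. We call this
case~I. In this case $s>0$.
\item Otherwise, let $l=\beta-1$ and let $j$ be the largest element of
$\{\frac s2,\ldots,p-1\}$ with
\[
\textstyle j+v\binom lj-[\frac s2<j\leq s]\,v(p\beta)<h.
\]
We call this case~II if $j\leq s$, and case~III if $j>s$.
\end{itemize}
Each time the smallest candidate satisfies the inequality, so $j$ exists. We
have $j\leq l$ and $j\leq\max\{s,H\}\leq p-3$. Put
\[
b=l-j,\qquad n=\kappa-j,\qquad d=l+n,\qquad m=n+b-pl.
\]
Explicitly,
\begin{align*}
m&=s+1-2j\in\{1,\ldots,p-2\},& d&=p\beta+s+1-j&&\text{in case I},\\
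m&=s+p-2j\in\{3,\ldots,p\},& d&=p\beta+s-j&&\text{in cases II and III}.
\end{align*}
So $m$ is odd. Also $n+b\geq p$, because $n+b=pl+m$, and $n=\kappa$ if $l=0$.
Finally, put
\[
\textstyle T=v\binom lj,\qquad T'=v\binom{d-1}{j},\qquad N=H-j-T+T',\qquad
N^+=\max\{N,0\}.
\]
The formulas for $d$ show that $T'=v(p\beta)$ in case~II with $j<s$, and that
$T'=0$ otherwise.

\begin{lemma}\label{ineq}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $N^+\leq v(b)$.
\item[(b)] $2(T+N^+)\leq m-3+2v\binom{l-1}{j}$.
\item[(c)] $2(T+N^+)\leq\min\{p-3,\ p+m-6\}$.
\item[(d)] $T+\frac s2\leq H$ in cases II and III.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v\binom{l}{j+1}=T+v(b)$, and $v\binom{l-1}{j}=T+v(b/l)$ if $l>0$.
Unless we are in case~I with $j=\frac s2$, the maximality of $j$ gives
$H<j+1+T+v(b)-T'$, and (a) follows.

In case~I we have $N\geq0$ and $T+N=H-j$. This gives (c), since $m=1$ forces
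$j=\frac s2\geq1$. Part (b) now reads $H<\frac s2+v\binom{l-1}{j}$, which is
clear if $H<\frac s2$. If $j=\frac s2$ it is the condition defining case~I, and
it implies the remaining instance of (a). If $j<\frac s2\leq H$, that condition
forces $p\mid\binom{l-1}{s/2}$ and so $p\nmid l$. Then (b) follows from (a) and
$m\geq3$.

In cases II and III it is enough to prove (d) and $2(T+N^+)\leq m-3$. If
$p\mid\beta$ then $T=v(b)=0$, so $N^+=0$ by (a), and both claims are clear. If
$p\nmid\beta$ then $T\leq H-j+[\frac s2<j\leq s]$, which gives (d). Moreover
$T+N=H-j+T'$, and both the bracket and $T'$ are at most $\frac s2$. Hence
$2(T+N^+)\leq p-3-2j+s=m-3$.
\end{proof}

\begin{lemma}\label{binom}
Let $B_i=\binom{n+b-1-i}{n-1}\big/\binom{n+b-1}{n-1}$. Then
\begin{enumerate}
\item[(a)] $2\big(H-j-T+v\binom{d+i}{j}\big)+i\geq0$ for all $i\geq0$;
\item[(b)] $2v(B_i)+i\geq2N^++1$ for all $i\geq1$.
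\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\frac s2<j\leq s$, as otherwise $H\geq j+T$. If $i<2j-s$
then $v\binom{d+i}{j}=v(p\beta)$ and we use the definition of $j$. If
$i\geq2j-s$ we use lemma~\ref{ineq}(d).

(b) Let $x=n+b-1\geq p-1$. By Kummer's theorem
$v\binom{x}{n-1}\leq\lfloor\log_px\rfloor$. So for $i>x$ the left side is at
least $x+1-2\lfloor\log_px\rfloor\geq p-1$, which is enough by
lemma~\ref{ineq}(c). For $i\leq x$ we have
\[
B_i=\frac{(b)_i}{(pl+m-1)_i}.
\]
Suppose that $t$ of the factors of the denominator are divisible by $p$. They
are $pl,\ldots,p(l-t+1)$, and $i\geq m+p(t-1)$ if $t>0$.
\begin{itemize}
\item If $t=0$ then $v(B_i)\geq v(b)$, and we use lemma~\ref{ineq}(a).
\item If $t=1$ then $2v(B_i)+i\geq2v(b/l)+m-2$, and we use
lemma~\ref{ineq}(b).
\item If $t\geq2$, note that $(l)_t$ divides $(l)_{j+i}=(l)_j(b)_i$, so that
$v(B_i)\geq-t-T$. Then $2v(B_i)+i\geq p+m-4-2T$, and we use
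lemma~\ref{ineq}(c).\qedhere
\end{itemize}
\end{proof}

\section{Computing the Frobenius matrix}\label{seccomp}

\subsection{The approximants}
For $r\in\{1,2\}$ consider the integer-valued polynomial of degree $\kappa-1$
\[
R_r(x)=\binom{x+n-1}{n-1}\binom{x-b-r+1}{j},
\]
and let
\[
f_r=\sum_{x\geq0}R_r(x)z^x,\qquad g_r=\sum_{x\geq l+r-1}R_r(x)z^x.
\]
These series are obtained by applying $R_r(z\frac{\mathrm d}{\mathrm dz})$ to
$1/(1-z)$ and $z^{l+r-1}/(1-z)$. So they lie in $(1-z)^{-\kappa}\QQ[z]$, and
$f_r-g_r$ is a polynomial. Since $R_r$ vanishes at $-1,\ldots,1-n$ and at
$b+r-1,\ldots,l+r-2$, their expansions at $z=\infty$ are
\begin{equation}\label{eqinf}
f_r=-\sum_{x\leq-n}R_r(x)z^x,\qquad g_r=-\sum_{x\leq b+r-2}R_r(x)z^x.
\end{equation}
(Thus $(1-z)^\kappa f_r$ has degree $j$. It is the denominator of a Pad\'e
approximant to $(1-z)^{-\kappa}$, with numerator $f_r-g_r$ and remainder
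$g_r$.) We need the four non-zero values
\begin{align*}
R_1(l)&=\textstyle\binom{d-1}{n-1},& R_2(0)&=\textstyle\pm\binom lj,\\
R_2(b)&=\textstyle\pm\binom{n+b-1}{n-1},& R_1(-n)&=\textstyle\pm\binom{d-1}{j},
\end{align*}
which satisfy $R_1(l)R_2(0)=\pm R_2(b)R_1(-n)$. Put
\[
\textstyle\gamma=\alpha p^{-j}\binom{d-1}{j}\big/\binom lj,
\qquad\text{so that}\qquad v(\gamma)=N+\theta,
\]
and put
\begin{gather*}
Y=\mat{g_1}{\gamma g_2}{f_1}{\gamma f_2},\qquad
M_0=\mat{R_1(l)z^l}{0}{0}{\gamma R_2(0)},\\
M_\infty=-\mat{0}{\gamma R_2(b)z^b}{R_1(-n)z^{-n}}{0}.
\end{gather*}
Define $U$ and $L$ by $Y=M_0U=M_\infty L$. Then $U$ is lower unipotent at
$z=0$, and $L$ is upper unipotent at $z=\infty$.

\begin{lemma}\label{lead}
We have $\det U=(1-z)^{-\kappa}$ and $\det L=(1-1/z)^{-\kappa}$. Moreover
\[
M_\infty^{-1}\diag(\alpha,\alpha')\,\varphi(M_0)=CP,
\]
where $P$ is as in \eqref{eqW} and $C=\diag(1,(1+p/u)^{(p-1)l})\in\GG$.
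\end{lemma}

\begin{proof}
The rows of $Y$ differ by polynomials, so $(1-z)^\kappa\det Y$ is a polynomial.
It is divisible by $z^l$ and has degree $\kappa+b-n=l$, so it is a constant
times $z^l$. This gives both determinants. The displayed matrix is
antidiagonal. By the definition of $\gamma$ its upper right entry is
$\pm p^nz^n=\pm u^n$, and its lower left entry is
$\pm p^jz^{-b}\varphi(z)^l=\pm u^{n-m}(1+p/u)^{(p-1)l}$.
\end{proof}

\subsection{A row operation}
Since $f_1$ and $f_2$ have integer coefficients,
\begin{equation}\label{eqU}
\textstyle U_{22}\in1+p^{-T}z\ZZ_p[[z]],\qquad
\gamma U_{21}\in\binom{l-1}{j}\big/\binom lj+p^{-T}z\ZZ_p[[z]].
\end{equation}
The first row of $U$ can have much larger denominators, and we remove them by a
row operation. On $\DD'$ we have $v(z)\geq\frac p2-1>T$ by
lemma~\ref{ineq}(c), so $f_2$ is invertible there. The first term of $g_2/f_2$
is $\chi_0z^{l+1}$, where $\chi_0=\frac{d}{l+1}R_1(l)/R_2(0)$. Put
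\[
(\chi,c)=
\begin{cases}
(g_2/f_2,\ 0)&\text{in cases I and III},\\
(g_2/f_2-\chi_0z^{l+1},\ \gamma d/\beta)&\text{in case II}.
\end{cases}
\]
Then $\chi$ is holomorphic on $\DD'$. It is divisible by $z^{\beta+1}$ in cases
I and II, and by $z^\beta$ in case~III. By the formula for $\det U$,
\begin{equation}\label{eqrow}
\mat1{-\chi}01Y=M_0U',\qquad
U'=\mat1{cz}01\mat{(1-z)^{-\kappa}U_{22}^{-1}}{0}{U_{21}}{U_{22}}.
\end{equation}

We realize this row operation by modifying $e_2$. Let
$\lambda=(\alpha/\alpha')p^{(p-1)\beta}=\alpha^2p^{-s-1}$. Then
$v(p^{p-1}\lambda)>0$, and in case~III also $v(\lambda)>0$, because $h>j>s$.
For $i\geq1$ we have $v(\varphi^i(z))\geq(i-1)(p-1)$ on $\DD$. Therefore
\[
F=\sum_{i\geq1}(\alpha/\alpha')^i\varphi^i(\chi)
\]
converges on $\DD$, and $\alpha'F=\alpha\varphi(F)+\alpha\varphi(\chi)$. So the
matrix $\mathbf e$ with columns $e_1$ and $e_2+Fe_1$ satisfies
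\begin{equation}\label{eqe}
A\varphi(\mathbf e)=\mathbf e\,\diag(\alpha,\alpha')\mat1{-\varphi(\chi)}01.
\end{equation}

\begin{lemma}\label{pole}
In cases I and II the functions $Ff_r$ are holomorphic on $\DD$. In case~III
there are $\psi_r\in(1-z)^{-1}\ZZ_p[(1-z)^{-1}]$ such that $Ff_r-\epsilon_r$ is
holomorphic on $\DD$, where
\[
\epsilon_r=\frac{\lambda}{1-\lambda}\,\beta\chi_0z^\beta\psi_r.
\]
\end{lemma}

\begin{proof}
For $i\geq1$ we have $\varphi^i(z)\equiv p^{(i-1)(p-1)}\varphi(z)$ modulo
$\varphi(z)^2$, and $(1-z)^\kappa$ divides $\varphi(z)^{\beta+1}$. So modulo
$(1-z)^\kappa$ we have $F\equiv0$ in cases I and II, and
\[
F\equiv\frac{\lambda}{1-\lambda}\,\chi_0z^\beta(1-z)^{(p-1)\beta}
\]
in case~III. In the latter case $n\leq(p-1)\beta$. Since $j<p$, the function
$f_r$ is obtained from $(1-z)^{-n}=\sum_{x\geq0}\binom{x+n-1}{n-1}z^x$ by
applying an element of $\ZZ_p[z\frac{\mathrm d}{\mathrm dz}]$. It is thus a
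$\ZZ_p$-linear combination of the functions
\[
n(n+1)\cdots(n+i-1)\,z^i(1-z)^{-n-i}.
\]
If $n+i>(p-1)\beta$, then $(p-1)\beta$ is one of the factors in front. Hence
the polar part of $(1-z)^{(p-1)\beta}f_r$ at $z=1$ has the form $\beta\psi_r$.
\end{proof}

Put $\epsilon_1=\epsilon_2=0$ in cases I and II, and in all cases define
\[
S=\mat{\epsilon_1}{\gamma\epsilon_2}00,\qquad W=\mathbf e\,(Y-S).
\]
Up to a scalar, the $r$th column of $W$ is
\[
f_r(e_1+e_2)+(g_r-f_r)e_1+(Ff_r-\epsilon_r)e_1.
\]
So $W$ is holomorphic on $\DD$, by lemmas \ref{eigen} and~\ref{pole}.

\section{Proof of theorem~\ref{frob}}\label{secproof}

It remains to prove three estimates.

\begin{proposition}\label{propL}
We have $L\in\GG$.
\end{proposition}

\begin{proposition}\label{propU}
We have $\Phi(U')\in\GG$.
\end{proposition}

\begin{proposition}\label{propS}
The matrices $M_\infty^{-1}S$ and $\Phi(M_0^{-1}S)$ are small.
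\end{proposition}

\begin{proof}[Proof that propositions~\ref{propL}--\ref{propS} imply
theorem~\ref{frob}]
Let $\widetilde L=L-M_\infty^{-1}S$ and $\widetilde U=U'-M_0^{-1}S$. Then
$\widetilde L$ and $\Phi(\widetilde U)$ lie in $\GG$. In particular
$W=\mathbf eM_\infty\widetilde L$ is non-zero, as $e_1\neq0$. The row operation
in \eqref{eqrow} does not change $S$. So \eqref{eqrow}, \eqref{eqe}, and
lemma~\ref{lead} give
\[
A\varphi(W)=\mathbf e\,\diag(\alpha,\alpha')\,\varphi(M_0\widetilde U)
=\mathbf eM_\infty CP\varphi(\widetilde U)
=W\,\widetilde L^{-1}C\,\Phi(\widetilde U)\,P.
\]
This is \eqref{eqW} with $Q=\widetilde L^{-1}C\,\Phi(\widetilde U)\in\GG$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propL}]
We use the expansions \eqref{eqinf}. For $i\geq0$ the coefficient of $z^{-i}$
in $L_{12}$ is $\gamma R_2(-n-i)/R_1(-n)$, which is an integer multiple of
$\alpha p^{-j}\binom{d+i}{j}/\binom lj$. For $i\geq1$ the coefficients of
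$z^{-i}$ in $\gamma L_{21}$ and $L_{22}$ are $R_r(b-i)/R_2(b)$ with $r=1,2$,
which are integer multiples of $B_i$. So lemma~\ref{binom} gives
\[
w(L_{12})\geq2\theta,\qquad w(L_{21})\geq1-2\theta,\qquad w(L_{22}-1)\geq1.
\]
From $L_{11}L_{22}=(1-1/z)^{-\kappa}+L_{12}L_{21}$ we then get
$w(L_{11}-1)\geq1$. Hence $w(L-1)\geq\min\{\theta,1-\theta\}>0$. No positive
power of $u$ occurs in $L$, and only negative powers occur in $L_{21}$. The
same bounds therefore show that the coefficients of $L-1$ lie in $\mm$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propU}]
We apply \eqref{eqPhi} to each of the two factors of $U'$ in \eqref{eqrow},
starting with the second. By lemma~\ref{ineq}(c), the map $\varphi$ takes
$p^{-T}z\ZZ_p[[z]]$ to series with $w\geq p-2-2T\geq1$. In view of \eqref{eqU},
this takes care of the diagonal entries. The non-constant part of $U_{21}$
contributes a matrix with
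\[
w\geq p-2-2T-2v(\gamma)+m-\theta\geq4-3\theta>1,
\]
again by lemma~\ref{ineq}(c). The constant term $c'$ of $U_{21}$ satisfies
$2v(c')\geq3-m-2\theta$ by lemma~\ref{ineq}(b). It contributes
$\pm c'u^mE_{12}$, which has $w\geq3(1-\theta)>0$. If $m\neq1$ this bound
exceeds $\eta$, and if $m=1$ then $c'\in\mm$. Either way the contribution is
small.

The first factor is non-trivial only in case~II. There $T'+v(d)=v(p\beta)$, so
$v(c)=h-j-T+1$. By lemma~\ref{ineq}(d), the matrix
$\Phi(czE_{12})=\pm cu^{-m}\varphi(z)E_{21}$ has
\[
w=2v(c)+p-2-m+\theta=2(h-T)-s+\theta\geq3\theta>0.
\]
If $m\neq p$ then $\eta=0$, because $m\geq3$. If $m=p$ then $j=\frac s2$ and
$v(c)>1$, so the coefficients of $c\varphi(z)$ lie in $\mm$. Either way this
matrix is small.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propS}]
We may assume that we are in case~III. Then $T'=0$, $v(\gamma)=h-j-T>0$,
$j\geq s+1$, and $m\leq p-2$. Write $\epsilon_r=\xi R_1(l)z^{l+1}\psi_r$, where
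$\xi=\frac{\lambda}{1-\lambda}\,d/R_2(0)$. We have
\[
v(\xi)\geq2h-s-1-T\geq j+T+2v(\gamma).
\]
The only non-zero row of $M_0^{-1}S$ is the first, which is
$\xi z(\psi_1,\gamma\psi_2)$. Its entries lie in $pz\OO[[z]]$, so
$w(\Phi(M_0^{-1}S))\geq p-m>1$. The only non-zero row of $M_\infty^{-1}S$ is
the second, which is
\[
-\xi\,\frac{R_1(l)}{R_2(b)}\,z^{j+1}(\gamma^{-1}\psi_1,\psi_2).
\]
Since $v(R_1(l)/R_2(b))=-T$ and $w(z^{j+1}\psi_r)\geq-j$, we get
$w(M_\infty^{-1}S)\geq j+2v(\gamma)>1$.
\end{proof}

This completes the proof of theorem~\ref{frob}, and with it the proof of
theorem~\ref{main}.

\end{document}
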